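\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Liouvillian integrability of rational vector fields:\\ The degree of the algebraic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Liouvillian integrable rational vector field on $\C^n$ has a first integral that arises by two quadratures from one-forms over a finite extension $L$ of the rational function field $K$. Christopher, Pantazi and Walcher showed that $L=K$ may be impossible when $n=3$. We determine how large $L$ has to be. In every dimension $n$, the least degrees $[L:K]$ that occur are exactly the lengths of the shortest projective orbits of finite subgroups of $GL(m,\C)$, $m<n$. For $n\ge129$ the optimal bound is $2^k\prod_{i=1}^k(2^i+1)$, where $k=\lfloor\log_2(n-1)\rfloor$, and this formula fails for $n=128$.\\
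MSC (2020): 34M15, 12H05, 20C15, 20H20.\\
Key words: Liouvillian first integral, degree bound, finite linear group, Clifford group.
\end{abstract}

\section{Introduction}

This paper takes up the study of exceptional vector fields begun by Christopher, Pantazi and Walcher \cite{CPW}. By Aziz et al.\ \cite{ACPW}, a rational vector field on $\C^n$ with a Liouvillian first integral has one of the form $\int e^{-\int\alpha}\omega$, where the one-forms $\alpha,\omega$ are defined over a finite extension $L$ of $K=\C(x_1,\ldots,x_n)$. Kumbhakar, Sahu and Srinivasan \cite{KSS} have since given a Galois-theoretic proof that also covers non-autonomous systems. For $n=2$, Singer's theorem \cite{S92} allows $L=K$. In \cite{CPW} the vector fields that require $L\ne K$ are related to finite linear groups of degree less than $n$, and examples with dihedral and Platonic groups are constructed for $n=3$. The least possible degree of $L$ is not determined there in general. For instance, it is left open whether the octahedral case can be reduced to a quadratic extension.

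We show that in every dimension the least degree is the length of a shortest projective orbit of a finite linear group of degree less than $n$, and that every such group occurs. We then find the maximum of these lengths for all $n\ge129$. The same extremal problem governs the Liouvillian solutions of linear differential equations. There Singer \cite{S81} gave a bound by means of Jordan's theorem, and small orders were treated by Singer and Ulmer \cite{SU} and Cormier \cite{Cor}; see also Llorente \cite{Llo}. With the optimal Jordan constant, due to Collins \cite{Col}, that approach gives the bound $n!$ for large $n$. This turns out to be the right answer if $L$ is required to be Galois. Without that requirement the answer has size $n^{(1/2+o(1))\log_2n}$, and it is attained by the Clifford groups.

After some preliminaries we describe the Galois action on the set of all admissible one-forms, and then construct vector fields with a prescribed action. The final section deals with the extremal problem and uses the classification of finite simple groups.

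\section{Background and statement of the problem}

We mostly keep the notation of \cite{CPW}. Let $\X\neq0$ be a rational vector field on $\C^n$, $n\ge2$, and let $\Omega=\iota_\X(dx_1\wedge\cdots\wedge dx_n)$. The space of one-forms over an extension $L$ of $K$ is written $L'$. Note that $\omega\wedge\Omega=0$ means $\omega(\X)=0$.

\begin{theorem}[\cite{ACPW}]\label{known}
The vector field $\X$ has a Liouvillian first integral if and only if there are a finite extension $L$ of $K$ and $\omega,\alpha\in L'$ with
\begin{equation}\label{cond}
\omega\ne0,\qquad\omega\wedge\Omega=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0.
\end{equation}
\end{theorem}

\begin{definition}
For Liouvillian integrable $\Omega$, let $\delta(\Omega)$ be the least degree $[L:K]$ of a field as in Theorem \ref{known}, and $\delta^*(\Omega)$ the least degree of such a field that is Galois over $K$.

For a finite subgroup $G$ of $GL(m,\C)$ or $PGL(m,\C)$, let $\mu(G)$ be the length of a shortest orbit of $G$ on $\PP^{m-1}$. Let $I(m)$ be the maximum of $\mu(G)$ over all finite $G\subset GL(s,\C)$, $1\le s\le m$.
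\end{definition}

Thus $\Omega$ is \emph{exceptional} in the sense of \cite{CPW} when $\delta(\Omega)>1$. Let $J(m)$ be the least number such that every finite subgroup of $GL(m,\C)$ has an abelian normal subgroup of index at most $J(m)$. Then $I(m)\le J(m)$, and $J(m)=(m+1)!$ for $m\ge71$ by \cite{Col}.

We ask which values $\delta$ takes in dimension $n$, and how large they can be. The answers are as follows.

\begin{theorem}\label{mainA}
For every $n\ge2$, the values of $\delta$ on Liouvillian integrable rational vector fields on $\C^n$ are exactly the numbers $\mu(G)$, with $G\subset GL(m,\C)$ finite and $1\le m\le n-1$. Each value is attained by a polynomial vector field. In particular the maximum of $\delta$ is $I(n-1)$. For $n\ge72$ the maximum of $\delta^*$ is $n!$.
\end{theorem}

\begin{theorem}\label{mainB}
Put $N_k=2^k\prod_{i=1}^k(2^i+1)$, and let $k=\lfloor\log_2m\rfloor$.
\begin{enumerate}[(a)]
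\item For all $m\ge128$ one has $I(m)=N_k$.
\item The threshold is optimal: $I(m)>N_k$ for $121\le m\le127$.
\item For $m\le127$ one has $N_k\le I(m)\le m^5$.
\end{enumerate}
\end{theorem}

We do not compute the finitely many numbers $I(m)$ with $m\le127$. The values $I(2)=12$ and $I(3)=36$ are known \cite{SU}.

\section{Preliminaries}

Fix an algebraic closure $\Kb$ of $K$, with Galois group $\Gamma$. Its action on forms commutes with $d$. The forms in $\Kb'$ that annihilate $\X$ make up a $\Kb$-space of dimension $n-1$. For closed $\alpha\in\Kb'$ consider the $\C$-vector space
\[
W_\alpha=\{\omega\in\Kb';\ \omega(\X)=0,\ d\omega=\alpha\wedge\omega\},
\]
and put $\cI=\bigcup_\alpha W_\alpha\setminus\{0\}$. For $\ell\in\Kb^*$ one has $W_{\alpha+d\ell/\ell}=\ell W_\alpha$, and we call $\alpha$ and $\alpha+d\ell/\ell$ \emph{equivalent}. Let $\PP\cI$ be the set of $\Kb$-lines $[\omega]$ with $\omega\in\cI$. The following facts are essentially contained in \cite[Section 3]{CPW}.

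\begin{lemma}\label{descent}
\begin{enumerate}[(a)]
\item Condition \eqref{cond} can be met over a finite extension $L$ if and only if $Gal(\Kb:L)$ fixes a point of $\PP\cI$. Hence $\delta(\Omega)$ is the length of a shortest $\Gamma$-orbit on $\PP\cI$.
\item If $\Omega$ is exceptional, then every $\ell\in\Kb$ with $\X\ell=0$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $[\omega]$ is fixed, and scale $\omega$ so that one coefficient equals $1$. Then $\omega\in L'$, and $\alpha$ may be replaced by the average of its conjugates over $L$. The converse is clear.

(b) Otherwise some coefficient $\phi\in K$ of the minimal polynomial of $\ell$ is a nonconstant first integral, and $\omega=d\phi$, $\alpha=0$ satisfy \eqref{cond}.
\end{proof}

\section{The Galois action on $\cI$}

In this section $\Omega$ is exceptional. We put $U=\Kb W_0$.

\subsection{Arbitrary dimension}

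\begin{lemma}\label{indep}
\begin{enumerate}[(a)]
\item A $\C$-basis of $W_\alpha$ is linearly independent over $\Kb$.
\item Every element of $\cI\cap\Kb W_\alpha$ is a multiple of an element of $W_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a $\Kb$-basis $\omega_1,\ldots,\omega_s\in W_\alpha$ of $\Kb W_\alpha$, and suppose that $\sum a_i\omega_i\in W_\beta$. Applying $\iota_\X d$ gives $\X a_i=(\beta-\alpha)(\X)\,a_i$ for all $i$. By Lemma \ref{descent}(b) the ratios of the nonzero $a_i$ are constant, which proves (b). If $\beta=\alpha$ then the $a_i$ themselves are constant, which proves (a).
\end{proof}

So the complex projective space $\PP W_\alpha$ is a subset of $\PP\cI$ that depends only on the class of $\alpha$. If $\sigma\in\Gamma$ and $\sigma\alpha=\beta+d\ell/\ell$, then $\sigma:\PP W_\alpha\to\PP W_\beta$ is induced by the $\C$-linear map $\omega\mapsto\ell^{-1}\sigma\omega$.

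The next lemma adapts the argument of \cite[Lemma 7]{CPW} so that closed forms are allowed.

\begin{lemma}\label{direct}
If $\alpha_1,\ldots,\alpha_r$ are pairwise inequivalent and $W_{\alpha_i}\cap U=0$ for all $i$, then the sum of the spaces $\Kb W_{\alpha_i}$ is direct.
\end{lemma}
\begin{proof}
Choose a basis of each $W_{\alpha_i}$. Suppose that these forms together are $\Kb$-dependent modulo $U$, and take a minimal dependent subfamily. After rescaling its members we have
\[
\omega_1+\cdots+\omega_t=\sum_jb_j\eta_j,\qquad\omega_i\in W_{\beta_i}.
\]
Here each $\beta_i$ is equivalent to one of $\alpha_1,\ldots,\alpha_r$, the forms $\omega_2,\ldots,\omega_t$ are independent modulo $U$, the $\eta_j\in W_0$ are independent, and $b_j\in\Kb^*$. The sum on the right may be empty. Applying $d-\beta_1\wedge$ yields
\[
\sum_{i\ge2}(\beta_i-\beta_1)\wedge\omega_i=\sum_jb_j\left(\frac{db_j}{b_j}-\beta_1\right)\wedge\eta_j.
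\]
Contract with $\X$. By independence, all the closed forms in parentheses annihilate $\X$, so they lie in $W_0$. The right hand side then lies in $\Lambda^2U$, and the $i$-th term on the left lies in $U\wedge\omega_i$. Independence modulo $U$ forces $\beta_i=\beta_1$ for all $i$. So the whole subfamily comes from a single basis, and $\sum\omega_i\in W_{\beta_1}\cap U=0$. This contradicts Lemma \ref{indep}(a).
\end{proof}

\begin{lemma}\label{closed}
Let $0\ne\omega\in W_\alpha$ and $W_\alpha\cap U\ne0$. Then the stabilizer of $[\omega]$ in $\Gamma$ fixes a point of $\PP W_0$.
\end{lemma}
\begin{proof}
We may assume $[\omega]\notin\PP W_0$. By Lemma \ref{indep}(b) we may rescale $\omega$ so that $W_\alpha$ contains a closed form $\eta\ne0$. Then $\alpha\wedge\eta=0$, so $\alpha\in W_0$. Moreover $\alpha\ne0$, since $\omega$ is not closed. If $\sigma\omega=\ell\omega$, then the closed form $\sigma\alpha-\alpha-d\ell/\ell$ is a multiple of $\omega$, hence zero. It follows that $\X\ell=0$. Thus $\ell$ is constant and $\sigma\alpha=\alpha$.
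\end{proof}

\begin{proposition}\label{structure}
There is a finite group $G\subset GL(m,\C)$ with $m\le n-1$ and $\delta(\Omega)=\mu(G)$. Moreover $\delta^*(\Omega)\le J(n-1)$.
\end{proposition}
\begin{proof}
By Lemma \ref{closed}, some shortest orbit meets a space $\PP W_\alpha$ with $\alpha=0$ or $W_\alpha\cap U=0$. Let $\alpha_1,\ldots,\alpha_r$ represent the conjugates of the class of $\alpha$. By Lemmas \ref{indep} and \ref{direct}, the space $E=\bigoplus W_{\alpha_i}$ has dimension $m\le n-1$, and the disjoint union $Y=\bigcup\PP W_{\alpha_i}$ is a subset of both $\PP E$ and $\PP\cI$. The group $\Gamma$ acts on $Y$ through a finite quotient $\Gamma_Y$, because $E$ is defined over a finite extension.

Fix bases of the $W_{\alpha_i}$ and a prime $p>\max(\delta(\Omega),J(m))$. Let $G$ consist of the linear automorphisms of $E$ which induce an element of $\Gamma_Y$ on $Y$ and whose nonzero blocks have $p$-th roots of unity as determinants. This is a finite group that maps onto $\Gamma_Y$. It contains the group $T$ of maps that multiply each summand by its own $p$-th root of unity. Every point of $\PP E\setminus Y$ has at least $p$ images under $T$. Hence $\mu(G)=\delta(\Omega)$.

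An abelian normal subgroup $A\subset G$ of index at most $J(m)<p$ contains $T$. So $A$ preserves each summand and fixes a point of $Y$. The image of $A$ in $\Gamma_Y$ defines a Galois extension of degree at most $J(m)$, to which Lemma \ref{descent}(a) applies.
\end{proof}

\subsection{Dimension three}

\begin{proposition}\label{three}
Let $n=3$. Either $\PP\cI$ consists of two conjugate points and $\delta(\Omega)=2$, or $\PP\cI$ is a complex projective line. In the second case $\Gamma$ acts through a dihedral, tetrahedral, octahedral or icosahedral group, and $\delta(\Omega)=2$, $4$, $6$ or $12$, respectively.
\end{proposition}
\begin{proof}
If some $W_\alpha$ has dimension two, then $\PP\cI=\PP W_\alpha$ by Lemma \ref{indep}. The finite group induced by $\Gamma$ has no fixed point, so it is one of those listed, and their shortest orbits have the stated lengths. Otherwise $W_0=0$, since $\Gamma$ would fix the point $\PP W_0$. Lemma \ref{direct} then shows that $\PP\cI$ has at most two points.
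\end{proof}

In particular the octahedral case cannot be reduced to any quadratic extension. This settles the case left open in \cite[Section 5.1]{CPW}.

\section{Construction of exceptional cases with a given group}

Let $G\subset GL(m,\C)$ be finite and $t=n-1-m\ge0$. As in \cite[Section 5.2]{CPW}, we use an inhomogeneous linear system built from an equation with finite Galois group. We add simple poles in order to control all of $\cI$, also when $t>0$.

By Riemann's existence theorem there is a Galois extension $L_0$ of $\C(x)$ with group $G$. By Hilbert's Theorem 90 for $GL(m)$ there is $\Phi\in GL(m,L_0)$ with $\sigma(\Phi)=\sigma^{-1}\cdot\Phi$ for all $\sigma\in G$. Then $A=-\Phi^{-1}\,d\Phi/dx$ has entries in $\C(x)$. Fix a branch of $L_0$ on a disc $\Delta$ where $\Phi$ is holomorphic and invertible, and choose distinct $c_1,\ldots,c_{m+t}\in\Delta$. Let $e_1,\ldots,e_m$ be the standard basis. If $\Delta$ is small, the vectors $\Phi(c_j)e_j$, $1\le j\le m$, are linearly independent. With $b(x)=\sum_{j\le m}e_j/(x-c_j)$, consider the system
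\begin{equation}\label{sys}
\dot x=1,\qquad\dot y=A(x)y+b(x),\qquad\dot z_i=\frac{y_1}{x-c_{m+i}}\quad(1\le i\le t)
\end{equation}
on $\C\times\C^m\times\C^t$. The vector $u=\Phi y$ satisfies $\dot u=\Phi b$. Therefore the components $\omega_1,\ldots,\omega_m$ of $du-\Phi b\,dx$ are closed, independent, and annihilate the vector field. On their $\C$-span $W$, the group $\Gamma$ acts through the dual representation of $G$.

\begin{proposition}\label{real}
For system \eqref{sys} one has $\PP\cI=\PP W$ and $\delta(\Omega)=\mu(G)$.
\end{proposition}
\begin{proof}
Let $\omega\in\cI$, scaled so that one coefficient equals $1$. Let $\Pi$ be the product of its conjugates in the symmetric algebra of $\Kb'$. Then $\Pi$ has rational coefficients, and by \eqref{cond} its Lie derivative along $\X$ is a multiple of $\Pi$. Choose $x_0\in\Delta^*=\Delta\setminus\{c_1,\ldots,c_{m+t}\}$ so that the restriction $\Pi_0$ of $\Pi$ to the fiber $x=x_0$ is defined and nonzero.

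Over the universal cover of $\Delta^*$, use as coordinates $x$ and the initial values $v$ of $(u,z)$ at $x_0$. Then $\X=\partial/\partial x$, and $\omega_j=dv_j$ for $j\le m$. In these coordinates $\Pi$ does not involve $dx$, and the ratios of its coefficients do not depend on $x$. So $\Pi$ is proportional to $\Pi_0(v,dv)$. Since $\Pi$ is single valued, the monodromy of \eqref{sys} over $\Delta^*$ lies in the group $R$ of affine maps of the fiber that preserve $\Pi_0$ up to a rational factor. This group is Zariski closed.

For $j\le m$ the homogeneous part of \eqref{sys} is regular at $c_j$. Hence the monodromy $S_j$ around $c_j$ is a translation, and its $u$-component is $2\pi\sqrt{-1}\,\Phi(c_j)e_j$. The monodromy $T_i$ around $c_{m+i}$ changes only $z_i$, by
\[
z_i\mapsto z_i+\lambda_i(u),\qquad\lambda_i=2\pi\sqrt{-1}\,y_1(c_{m+i}),
\]
where $\lambda_i$ is a nonconstant affine function of the initial value of $u$. For a suitable $j$, the commutator of $T_i$ and $S_j$ is therefore a nonzero translation in the direction of $z_i$. The translations in $R$ form a linear subspace, so $R$ contains all translations.

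Consequently $\Pi_0$ is proportional to a product of linear forms in $du,dz$ with constant coefficients. The linear part of $T_i$ permutes these factors up to scalars. Being unipotent, it fixes each of them, and so no factor involves $dz_i$. Thus $\Pi$ is proportional to a product of elements of $W$, and unique factorization gives $[\omega]\in\PP W$.

Finally, the dual of $G$ is equivalent to its complex conjugate and has the same orbit lengths. Now apply Lemma \ref{descent}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The value $\delta=1$ corresponds to the trivial group. The assertions on $\delta$ thus follow from Propositions \ref{structure} and \ref{real}, since clearing denominators in \eqref{sys} does not change $\cI$. For $n\ge72$ we have $\delta^*\le J(n-1)=n!$. Equality holds for \eqref{sys} when $G$ is the symmetric group $S_n$ in its standard representation of degree $n-1$, because no nontrivial normal subgroup fixes a line.
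\end{proof}

\begin{remark}
For $n=3$ the values of $\delta$ are $1,2,4,6,12$. With the orbit lengths found in \cite{SU}, the values for $n=4$ are $1,2,3,4,6,9,12,21,36$.
\end{remark}

\section{Shortest orbits of finite linear groups}

We turn to Theorem \ref{mainB}. Note that $N_k=2(2^k+1)N_{k-1}$, with
\[
N_5=2423520,\qquad N_6=315057600,\qquad N_7=81284860800.
\]

\subsection{Lower bounds}

The Pauli group $\mathcal P_k\subset U(2^k)$, of order $4^{k+1}$, is generated by $\sqrt{-1}$ and the $k$-fold tensor products of Pauli matrices and identity matrices. Its normalizer in $U(2^k)$ is the Clifford group $\mathcal C_k$, which is finite modulo scalars (see e.g.\ \cite{NRS}). We use two standard facts. First, $\mathcal C_k$ acts transitively on the set $\Sigma$ of the $2(4^k-1)$ nonscalar involutions in $\mathcal P_k$. Second, in block notation, the centralizer $H$ of $Z=\diag(1,-1)\in\Sigma$ contains $\diag(C,C)$ for $C\in\mathcal C_{k-1}$ and $\diag(1,P)$ for $P\in\mathcal P_{k-1}$. The so-called stabilizer states form a well-known orbit of length $N_k$. We show that no orbit is shorter.

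\begin{proposition}\label{cliff}
Every orbit $O$ of $\mathcal C_k$ on $\PP^{2^k-1}$ has at least $N_k$ points.
\end{proposition}
\begin{proof}
Nonscalar elements of $\mathcal P_k$ have trace zero. So if a subgroup $F\subset\mathcal P_k$ fixes a nonzero vector, then its fixed space has dimension $2^k/|F|$, and $|F|\le2^k$. We use induction on $k$, starting from $N_0=1$.

Suppose first that $P\psi=\psi$ for some $[\psi]\in O$ and $P\in\Sigma$, and count all such pairs. Each $[\psi]$ occurs in at most $2^k-1$ of them. By induction $Z$ occurs in at least $N_{k-1}$ pairs, and hence so does each $P\in\Sigma$. Therefore $(2^k-1)|O|\ge2(4^k-1)N_{k-1}$, as required.

Otherwise every point of $O$ has the form $[\psi_0,\psi_1]$ with both blocks nonzero. Along an $H$-orbit, $[\psi_0]$ takes at least $N_{k-1}$ values. Each is taken at least $2^{k+1}$ times, since the vector $\psi_1$ has at least $4^k/2^{k-1}$ images under $\mathcal P_{k-1}$. Now fix a unit vector $\psi$ with $[\psi]\in O$. Since $\Sigma$ spans the traceless matrices, $c=\langle\psi,P\psi\rangle\ne0$ for some $P\in\Sigma$. Both $P$ and $-P$ are conjugate to $Z$. So the $H$-invariant function $\langle\phi,Z\phi\rangle/\langle\phi,\phi\rangle$ takes both values $\pm c$ on $O$. Thus $O$ contains two $H$-orbits, and $|O|\ge2^{k+2}N_{k-1}\ge N_k$.
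\end{proof}

\begin{proposition}\label{weil}
For $G=Sp_{10}(3)$ in a Weil representation of degree $121$ one has $\mu(G)>N_6$.
\end{proposition}
\begin{proof}
The representation space $V$ consists of the odd functions on $\mathbb F_3^5$. Its restriction to a naturally embedded $Sp_4(3)$ is a sum of Weil representations of degrees $4$ and $5$. So the stabilizer $H$ of a line contains no such subgroup. Recall also that $Sp_4(3)$ has no proper subgroup of index less than $27$.

Suppose that $[G:H]\le N_6$. Write $P_j$ for the stabilizer of an isotropic $j$-space. By the tables in \cite{BHR}, the maximal subgroups of index at most $N_6$ are $P_1$, $P_2$, $P_5$ and $Sp_2(3)\times Sp_8(3)$, with indices $29524$, $24209680$, $22408960$ and $48426741$. If $H$ lies in one of the last three, it has index at most $14$ there. For $P_5$ this is impossible, since $P_5$ is irreducible on $V$. In the other two cases it forces $H\supset Sp_4(3)$. If $H\subset P_1$, then $H\cap Sp_8(3)$ has index at most $10671$ in $Sp_8(3)$. By \cite{BHR} again, the only maximal subgroups of so small an index are the point stabilizers, of index $3280$. Hence $H$ contains a subgroup of index at most $3$ in one of these, and once more $H\supset Sp_4(3)$.
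\end{proof}

\subsection{The upper bound}

We need a majorant that is suitable for induction. Put $a(2)=12$, $a(3)=36$ and
\[
a(d)=\begin{cases}\kappa_d\,d^4,&4\le d\le70,\\ 25\cdot10^6\,d,&71\le d\le127,\\ N_{\lfloor\log_2d\rfloor},&d\ge128,\end{cases}
\qquad
\begin{array}{c|ccccc}d&\le5&6&7&8\text{--}42&43\text{--}70\\\hline\kappa_d&1&3&2&13/3&19\end{array}
\]
Let $f(m)$ be the maximum of $\prod a(d_i)$ over all families of integers $d_i\ge2$ with $\prod d_i\le m$; thus $f(1)=1$. Then $f$ is nondecreasing, $f(m)\ge m$ and $f(m)f(m')\le f(mm')$.

\begin{lemma}\label{numeric}
One has $f(m)\le m^5$ for $m\le127$, and $f(m)=a(m)$ for $m\ge128$.
\end{lemma}
\begin{proof}
The first claim holds because $a(d)\le d^5$ for $d\le127$. For the second we show $\prod a(d_i)\le a(m)$.

Let $d\ge128$ and $e\ge2$, with $i=\lfloor\log_2d\rfloor$ and $j=\lfloor\log_2e\rfloor$. Then $N_{i+j}/N_i\ge\max(N_j,2^{9j})\ge a(e)$, so $a(d)a(e)\le a(de)$. This handles all families with a member $\ge128$. Assume now that all $d_i\le127$. If $k=\lfloor\log_2m\rfloor\ge8$, the product is at most $2^{5k+5}\le2^{k(k+3)/2+1}\le N_k$.

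There remains $m\le255$. If some $d_i\ge71$, the product is at most $\max(12\,a(127),36\,a(85))<N_7$. For the family $(6,6,6)$ it is $27\cdot216^4<N_7$. In all other cases $\prod\kappa_{d_i}\le19$: two members $\ge6$ must both be $\le42$, and three such members must be $6,6,7$. Finally $19\cdot255^4<N_7$.
\end{proof}

\begin{proposition}\label{upper}
Every finite group $G\subset PGL(V)$, $\dim V=d$, satisfies $\mu(G)\le f(d)$.
\end{proposition}

Theorem \ref{mainB} follows at once from Lemma \ref{numeric} and Propositions \ref{cliff}, \ref{weil} and \ref{upper}.

\begin{proof}[Outline of proof]
We use induction, so let $d\ge2$ and assume $I(e)\le f(e)$ for $e<d$. We reduce to almost simple groups, give two sufficient criteria, and go through the finite simple groups. The next four subsections carry out these steps.
\end{proof}

Throughout we use the following consequence of the induction hypothesis: if a subspace of dimension $e$, $0<e<d$, has at most $c$ images under $G$, then $\mu(G)\le cf(e)$.

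Put $g(s)=a(s)/s$ for $2\le s\le127$, and $g(s)=N_k/2^{k+1}$ for $s\ge128$, where $k=\lfloor\log_2s\rfloor$. Then $g$ is nondecreasing, $s\,g(s)\le a(s)$, and
\begin{equation}\label{gbounds}
g(s)\ge s^3\quad(s\ge4),\qquad g(s)\ge4s^3\quad(s\ge8),\qquad g(s)\ge2^{k(k+1)/2}\ge s^{k/2}\quad(s\ge2).
\end{equation}
The values of $g$ at $128$, $256$, $512$, $1024$ exceed $3.1\cdot10^8$, $8.1\cdot10^{10}$, $4.1\cdot10^{13}$, $4.2\cdot10^{16}$, respectively.

\subsubsection{Reduction to almost simple groups}

We may assume that $G$ is irreducible. Let $M$ be a minimal normal subgroup, with preimage $\widehat M$ in $SL(V)$. By Clifford's theorem $V$ has $r$ conjugate isotypic components for $\widehat M$. Each is a tensor product of an irreducible module of dimension $w$ and a multiplicity space of dimension $e$, and its stabilizer acts projectively on both factors. Hence $\mu(G)\le rI(w)I(e)$, with $rwe=d$. Since $\widehat M$ is not scalar, $e<d$. So we are done by induction unless $\widehat M$ is irreducible, which we now assume.

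If $M$ is an elementary abelian $p$-group, commutators define a nondegenerate symplectic form on $M$, and $|M|=d^2=p^{2k}$. Each of the $\prod_{i=1}^k(p^i+1)$ Lagrangian subgroups fixes exactly $d$ lines, and $G$ permutes all these lines. Thus $\mu(G)\le d\prod_{i=1}^k(p^i+1)$. This is at most $a(d)$. For $p=2$ or $k=1$ one reads this off the definition of $a$, and otherwise it follows from the numerical inequality \eqref{sympl} below.

If $M=S^t$ with $S$ nonabelian simple and $t\ge2$, then $V$ is a tensor product of $t$ spaces of dimension $w<d$, which $G$ permutes transitively. Take a shortest orbit of the stabilizer of one factor on the lines of that factor, and transport it to the other factors by $G$. The tensor products of these lines form a $G$-invariant set with at most $I(w)^t\le f(d)$ points.

There remains the case $S\subset G\subset\Aut S$, with $S$ nonabelian simple and irreducible on $V$. Let $d_p$ denote the $p$-part of $d$.

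\begin{lemma}\label{crit}
Each of the following conditions, for some prime $p$, implies $\mu(G)\le f(d)$.
\begin{enumerate}[(A)]
\item The $p'$-part $h$ of $|\Aut S|$ satisfies $h\,d_p\le a(d)$. This holds in particular if $h\le g(d)$.
\item The Schur multiplier of $S$ has order prime to $p$. There is an abelian $p$-subgroup $Q\ne1$ of $S$ with at most $c$ conjugates under $\Aut S$, such that all orbits of $N_S(Q)$ on nontrivial characters of $Q$ have length at least $r_0\ge2$, and $c\le g(r_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(A) The preimage in $SL(V)$ of a Sylow $p$-subgroup of $G$ is nilpotent. Its irreducible constituents are monomial, of $p$-power degree, and one of them has degree at most $d_p$. So the Sylow subgroup has an orbit of length at most $d_p$, and $\mu(G)\le h\,d_p$.

(B) The group $Q$ lifts uniquely to the perfect central extension of $S$ in $SL(V)$. Take a nontrivial character of $Q$ that occurs in $V$, with multiplicity $e$ and with $r\ge r_0$ conjugates under $N_G(Q)$. Then $re\le d$, and $\mu(G)\le crf(e)\le a(r)f(e)\le f(d)$.
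\end{proof}

\subsubsection{Groups of Lie type}

Let $S$ be defined over the field with $q=p^\nu$ elements. We take orders, multipliers and degree bounds from \cite[Chapter 5]{KL}. We regard $A_5\cong L_2(4)$, $L_3(2)$, $U_4(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $L_2(5)$, $L_2(7)$, $PSp_4(3)$, $U_3(3)$ and $L_2(8)$. The following groups are postponed to Section \ref{rest}:
\begin{equation}\label{postponed}
\begin{gathered}
A_6\cong L_2(9)\cong Sp_4(2)',\quad A_8\cong L_4(2),\quad L_3(4),\quad U_4(3),\quad U_5(2),\quad U_6(2),\quad Sp_6(2),\\
\Omega_7(3),\quad\Omega_8^+(2),\quad G_2(3),\quad G_2(4),\quad{}^3D_4(2),\quad F_4(2),\quad{}^2F_4(2)'.
\end{gathered}
\end{equation}
All other classical groups have multiplier of order prime to $p$. Except for $U_3(q)$, we apply (B) with subgroups of the kind used by Landazuri and Seitz \cite{LS} to bound degrees. In the first four rows below, $Q$ is the unipotent radical of the stabilizer of a (singular) point. In the last two it is the center of the unipotent radical of the stabilizer of a maximal isotropic subspace, and $t\ge2$.
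\[
\begin{array}{l|l|l}
S&c&r_0\\\hline
L_2(q)&q+1&(q-1)/\gcd(2,q-1)\\
L_l(q),\ l\ge3&2(q^l-1)/(q-1)&q^{l-1}-1\\
Sp_{2t}(q),\ q\text{ even},\ t\ge2&2(q^{2t}-1)/(q-1)&q^{t-1}(q^{t-1}-1)/2\\
P\Omega^\epsilon_l(q),\ l\ge7\ (q\text{ odd if $l$ is odd})&9q^{l-2}&\lceil q^{l-3}/2\rceil\\
PSp_{2t}(q),\ q\text{ odd}&\prod_{i=1}^t(q^i+1)&(q^t-1)/2\\
U_{2t}(q),\ U_{2t+1}(q)&\prod_{i=1}^t(q^{2i+1}+1)&(q^{2t}-1)/(q+1)
\end{array}
\]
The values of $c$ allow for graph automorphisms. In rows three and four the characters of $Q$ are the linear forms on an orthogonal space of dimension $2t-1$, resp.\ $l-2$. In rows five and six they are the symmetric, resp.\ Hermitian, $t\times t$ matrices, and those of rank one give the shortest orbits.

For $L_2(5)$ and $L_2(7)$ we have $6\le g(2)$ and $8\le g(3)$. In all other cases of the first four rows, $r_0\ge4$ and $c\le r_0^3$.

In the last two rows we have $r_0\ge(y-1)/2$ and $c\le2y^\varepsilon$, with
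\[
(y,\varepsilon)=\Big(q^t,\ \frac{t+1}2\Big),\qquad\text{resp.}\qquad(y,\varepsilon)=\Big(q^{2t-1},\ \frac{t(t+2)}{2t-1}\Big).
\]
Put $\xi=\log_2y$. Then $\lfloor\log_2r_0\rfloor>\xi-2$, and \eqref{gbounds} gives $g(r_0)\ge2y^{(\xi-3)/2}$. So $c\le g(r_0)$ whenever $\xi\ge2\varepsilon+3$. This leaves the following pairs $(c,r_0)$, with large entries rounded up:
\[
\begin{array}{ll}
\text{symplectic, }q=3:&(40,4),\ (1120,13),\ (91840,40),\ (22408960,121),\ (1.7\cdot10^{10},364);\\
\text{symplectic, }q=5,7:&(156,12),\ (19656,62),\ (400,24);\\
\text{unitary, }q=2:&(38313,21),\ (19654569,85),\ (4.1\cdot10^{10},341),\ (3.4\cdot10^{14},1365);\\
\text{unitary, }q=3,4,5:&(6832,20),\ (14948416,182),\ (66625,51),\ (393876,104).
\end{array}
\]
Each satisfies $c\le g(r_0)$. In particular we have shown
\begin{equation}\label{sympl}
\prod_{i=1}^t(q^i+1)\le g\big((q^t-1)/2\big)\qquad(q\text{ odd},\ t\ge2).
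\end{equation}

For the other families we apply (A) in the defining characteristic. The lower bounds for $d$ follow from \cite[Table 5.3.A]{KL}, and from \cite{Atlas} for ${}^2B_2(8)$.
\[
\begin{array}{l|l|l||l|l|l}
S&h\le&d\ge&S&h\le&d\ge\\\hline
U_3(q)&2\nu q^5&q(q-1)&{}^2F_4(q)&\nu q^{14}&q^4(q-1)\\
{}^2B_2(q)&\nu q^3&(q-1)\sqrt{q/2}&F_4(q)&2\nu q^{28}&q^6(q^2-1)\\
{}^2G_2(q)&\nu q^4&q(q-1)&E_6(q),\,{}^2E_6(q)&2\nu q^{42}&q^9(q^2-1)\\
G_2(q)&2\nu q^8&q(q^2-1)&E_7(q)&\nu q^{70}&q^{15}(q^2-1)\\
{}^3D_4(q)&3\nu q^{16}&q^3(q^2-1)&E_8(q)&\nu q^{128}&q^{27}(q^2-1)
\end{array}
\]
For $U_3(3)$ and ${}^3D_4(3)$ we have $486\le g(6)$ and $3^{17}\le g(216)$. Otherwise use $2\nu\le q$. The first four families have $d\ge8$ and $h\le4d^3$. The next three have $d\ge256$ and $h\le d^4$. The types $E$ have $d\ge1024$ and $h\le d^5$. In each case $h\le g(d)$ by \eqref{gbounds}.

\subsubsection{Alternating groups}

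Let $S=A_l$ with $l\ge9$, and let $h$ be the odd part of $l!$.

Suppose first that $V$ is a linear representation of $A_l$. It belongs to a partition $\lambda$ whose first row is at least as long as its first column, and $d$ is at least half the corresponding degree of $S_l$. If $\lambda_1\ge l-3$, then $V$ extends to $S_l$ and $S_{l-3}$ fixes a nonzero vector. Hence $\mu(G)\le l^3\le a(d)$, since $d\ge l-1$.

Let $\lambda_1\le l-4$. For $l\le14$ we use the hook length formula. By Rasala \cite[Result 3]{Ras}, $2d\ge l(l-2)(l-4)/3$ for $l\ge15$, and $2d\ge l(l-1)(l-2)(l-7)/24$ for $l\ge22$. We obtain
\[
\begin{array}{c|cccccc}
l&9,10&11\text{--}13&14&15,16&17\text{--}20&21,22\\\hline
d\ge&21&71&128&256&512&1024\\
h\le&14175&6081075&4.3\cdot10^7&6.4\cdot10^8&9.3\cdot10^{12}&2.2\cdot10^{15}
\end{array}
\]
and (A) applies. For $l\ge23$, Rasala's bound shows that $d$ is at least the number $l(l-1)(l-2)/3$ of $3$-cycles. The eigenspace of a $3$-cycle for a given primitive cube root of unity is nonzero, of dimension at most $d/2$. With $k=\lfloor\log_2d\rfloor\ge8$ we get $\mu(G)\le d\,f(\lfloor d/2\rfloor)=d\,N_{k-1}\le N_k$.

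Now let $V$ be a faithful representation of the double cover, and $t=\lfloor l/2\rfloor$. Suppose that $V$ is not a basic spin module. For $l\ge12$, Kleshchev and Tiep \cite{KT} show that $d\ge2^{\lfloor(l-3)/2\rfloor}(l-2)$, so $d\ge2^{t+1}$. The latter bound also holds for $l=11$ \cite{Atlas}. For $t=5$ and $6$ we have $h\le155925\le g(64)$ and $h\le6081075\le g(128)$. For $t\ge6$, passing from $t$ to $t+1$ multiplies the odd part of $(2t+1)!$ by at most $(t+1)(2t+3)$, and $g(2^{t+1})$ by the larger number $2^{t+2}+1$. So (A) applies for $l\ge11$. It also applies for $l=9,10$, where $d\ge16$.

Finally let $V$ be a basic spin module, so $d=2^{t-1}$. Embed $A_l$ in $SO(2t)$ by the permutation module if $l=2t$, and by its nontrivial summand if $l=2t+1$. The basic modules are the restrictions of the half-spin modules. For even $l$ there is just one. For odd $l$ there are two, interchanged by $S_l$, so that $G=A_l$. The diagonal subgroup $S_t\subset S_t\times S_t$ lies in $A_l$ and acts on $\mathbb R^{2t}$ as on $\mathbb R^t\otimes\C$. Hence it lies in $U(t)$, which fixes the line of a pure spinor. For both parities of $l$ this gives
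\[
\mu(G)\le\frac{(2t+1)!}{2\cdot t!}.
\]
For $t=4,\ldots,8$ the right hand side equals $7560$, $166320$, $4324320$, $129729600$, $4410806400$, and each of these is at most $a(2^{t-1})$. From then on it grows by the factor $2(2t+3)$, while $a(2^{t-1})$ grows by $2(2^t+1)$.

\subsubsection{The remaining groups}\label{rest}

We are left with $A_7$, the groups \eqref{postponed} and the sporadic groups. All data are from the Atlas \cite{Atlas}. Let $h$ be the odd part of $|\Aut S|$. For
\[
A_8,\ {}^2F_4(2)',\ M_{11},\ M_{12},\ M_{22},\ J_1,\ J_4,\ O'N,\ Ly,\ Fi_{23},\ B,\ M
\]
the least nontrivial projective degrees are $7$, $26$, $10$, $10$, $10$, $56$, $1333$, $342$, $2480$, $782$, $4371$, $196883$, and $h\le g(d)$ holds. For the other groups we list $h$, rounded up when large, and all irreducible projective degrees $d>1$ with $g(d)<h$.
{\small
\[
\begin{array}{l|r|l||l|r|l||l|r|l}
S&h&d&S&h&d&S&h&d\\\hline
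A_6&45&3^*&G_2(4)&61425&12^*&He&3935925&51\\
A_7&315&4^*&{}^3D_4(2)&154791&26&Ru&8906625&28^*\\
L_3(4)&945&6&F_4(2)&2\cdot10^8&52^*&Co_3&4.9\cdot10^8&23^*,253\\
U_4(3)&25515&6^*,15&M_{23}&79695&22&Co_2&1.7\cdot10^8&23^*\\
U_5(2)&13365&10,11&M_{24}&239085&23&Co_1&2\cdot10^{12}&24^*,276,299\\
U_6(2)&841995&21,22^*&J_2&4725&6^*&HN&1.7\cdot10^{10}&133\\
Sp_6(2)&2835&7,8^*&J_3&392445&18^*&Th&2.8\cdot10^{12}&248^*\\
\Omega_7(3)&8955765&27^*&HS&86625&22&Fi_{22}&5\cdot10^8&78\\
\Omega_8^+(2)&127575&8^*,28&McL&7016625&22^*&Fi_{24}'&6\cdot10^{17}&783^*\\
G_2(3)&66339&14&Suz&5.5\cdot10^7&12^*,66,78&&&
\end{array}
\]}
The unstarred degrees satisfy $h\,d_2\le a(d)$; the closest case is $a(21)=842751$. For the starred ones we exhibit short orbits.

\emph{Subgroups with an invariant line.} In the next table $H$ is a subgroup of $S$. The last column lists its irreducible projective degrees between $2$ and $d$. Since $d$ is not a sum of such degrees, $H$ fixes a line. In each case $\mu(G)\le|\Out S|\,[S:H]\le a(d)$.
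{\small
\[
\begin{array}{l|r|l|r|l||l|r|l|r|l}
S&d&H&[S:H]&&S&d&H&[S:H]&\\\hline
A_7&4&7{:}3&120&3&Ru&28&{}^2F_4(2)'&8120&26,27\\
U_6(2)&22&M_{22}&20736&10,21&Co_3&23&McL&552&22\\
\Omega_7(3)&27&L_4(3)&756&26&Co_2&23&McL&47104&22\\
F_4(2)&52&Sp_8(2)&69888&35,51&Co_1&24&Co_2&98280&23\\
J_3&18&L_2(16)&12312&15,16,17&Fi_{24}'&783&Fi_{23}&306936&782\\
McL&22&M_{22}&2025&10,21&&&&&
\end{array}
\]}

\emph{Lattices.} The minimal vectors of the complex Coxeter--Todd lattice, the $E_8$ lattice and the complex Leech lattice span $126$, $120$ and $32760$ lines. These numbers bound $\mu(S)$ for $U_4(3)$ with $d=6$, for $Sp_6(2)\subset\Omega_8^+(2)$ with $d=8$, and for $G_2(4)\subset Suz$ with $d=12$, respectively. Indeed, each of these representations is unique up to automorphisms and complex conjugation. Again $|\Out S|\,\mu(S)\le a(d)$.

\emph{The groups $A_6$ and $J_2$.} For $A_6$ use $I(3)=36$. The outer automorphism of $J_2$ interchanges the two representations of degree $6$, so $G=J_2$. An involution in the class of size $315$ has a two-dimensional eigenspace. Hence $\mu(G)\le315\cdot12\le a(6)$.

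\emph{The group $Th$.} The character of degree $248$ takes only the values $14$, $5$, $-4$ on elements of order three. An element with trace $14$ has centralizer $3\times G_2(3)$, and its eigenspaces have dimensions $92$, $78$, $78$. The nontrivial degrees of $G_2(3)$ up to $92$ are $14$, $64$, $78$, $91$. Suppose that $G_2(3)$ fixes no nonzero vector. Then the first eigenspace splits as $14+78$ or $14+14+64$, and the other two as $78$ or $14+64$. On the class $3C$ of $G_2(3)$, the characters of degrees $14$, $64$, $78$ take the values $-4$, $1$, $-3$. So this class has trace $-7-3-3=-13$ on $V$, a contradiction. Therefore $\mu(G)\le[Th:G_2(3)]<2.2\cdot10^{10}<N_7$.

This completes the proof of Proposition \ref{upper}, and with it that of Theorem \ref{mainB}.\qed

\begin{remark}
We also obtain the optimal form of Singer's bound \cite{S81} for orders $m\ge128$. If a homogeneous linear differential equation of order $m$ over $\C(x)$ has a nonzero Liouvillian solution, then it has one whose logarithmic derivative is algebraic of degree at most $N_{\lfloor\log_2m\rfloor}$. Indeed, the identity component of the differential Galois group has a nonzero common eigenspace. If this space has dimension $s$ and $r$ conjugates, then $rs\le m$, and some line of solutions has at most $rI(s)\le f(m)$ conjugates. The bound is attained by Proposition \ref{cliff}, since every finite linear group is a differential Galois group over $\C(x)$. When $m$ is not a power of two, one adds to the resulting equation of order $2^k$ successive nonsplit extensions that create no further solutions with algebraic logarithmic derivative. For example, the homogeneous part of \eqref{sys} has a dual system with this property, as the monodromy maps $T_i$ show.
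\end{remark}

\end{document}
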